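\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\KN}{\mathrm{(K_{nor})}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\title[Normal extensions of finite projective dimension]{Splitting normal extensions of finite projective dimension}
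\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Koh asked whether a module-finite extension of finite projective dimension splits over its base. We study this question for extensions of normal domains, where the answer is positive in dimension at most two. We show that it is negative in dimension three, in every positive and every mixed characteristic. For a complete $F$-finite Gorenstein normal base of dimension at least three we give the exact answer: all such extensions split if and only if the base is $F$-pure and its splitting prime has height at most two. For an isolated singularity this says that the base is a splinter. Over a complete normal base of dimension at least three satisfying $(S_3)$, splitting of all such extensions forces $F$-purity or perfectoid purity. The nonsplit extensions have projective dimension one. They are obtained by prescribing a cover in codimension two, extending its underlying module, and deforming the multiplication.
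\end{abstract}
\maketitle

\section{Introduction}
A module-finite extension $R\subseteq S$ \emph{splits} if there is an $R$-linear map $S\to R$ sending $1$ to $1$. This always happens when $R$ is regular \cite{Andre}. Koh asked whether it is enough to assume $\pd_RS<\infty$ \cite{Koh}. The direct summand theorem reduces to the case in which $R$ is complete and $S$ is a normal domain, so it is already contained in the following form of his question. A normal local domain $R$ has the \emph{normal Koh property} $\KN$ if
\[
 \text{every module-finite normal domain }S\supseteq R
 \text{ with }\pd_RS<\infty\text{ splits over }R.
\]

For unrestricted $S$ the answer to Koh's question is negative, by work of V\'elez \cite{V95} and V\'elez--Fl\'orez \cite{VF}. V\'elez recently determined the Gorenstein curves of characteristic two over which it is positive, using nonsplit extensions that have torsion \cite{V26}. For normal $S$, the results we know of all point the other way. The field trace gives $\KN$ when $R$ contains $\mathbf Q$. When $\dim R\le2$, the Auslander--Buchsbaum formula makes $S$ free. Quadratic extensions split over a base satisfying $(R_2)$ and $(S_3)$ \cite{HM}, \cite[Theorem~7.1]{V26}, and so do several classes of cubic extensions in dimension three \cite[Theorem~C]{V26}. We are not aware of an earlier normal domain that fails $\KN$. Here we show that failure is the rule, and we identify the exceptions among Gorenstein rings of characteristic $p$.

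\begin{maina}
Let $R$ be a complete $F$-finite Gorenstein normal local domain of characteristic $p>0$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ has $\KN$.
\item A module-finite extension of $R$ splits whenever it splits at all primes of height at most two.
\item Either $\dim R\le2$, or $R$ is $F$-pure and its splitting prime has height at most two.
\end{enumerate}
If they fail, some module-finite normal domain of projective dimension one over $R$ does not split.
\end{maina}

A normal extension of finite projective dimension is free in codimension two. Theorem A says that, over these bases, its finite resolution contributes nothing further to splitting. The necessary conditions extend to non-Gorenstein rings and to mixed characteristic.

\begin{mainb}
Let $R$ be a complete normal local domain of dimension at least three and residue characteristic $p>0$, satisfying $(S_3)$. Suppose that every module-finite normal domain $S\supseteq R$ with $\pd_RS\le1$ splits.
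\begin{enumerate}[label=\textup{(\roman*)}]
\item $R$ is $F$-pure if it has characteristic $p$, and perfectoid pure otherwise.
\item If $R$ has characteristic $p$ and satisfies $(R_2)$, it is $F$-rational. If it is also Gorenstein, it is a splinter.
\end{enumerate}
\end{mainb}

In particular, a complete Gorenstein isolated singularity of characteristic $p$ and dimension at least three has $\KN$ exactly when it is a splinter. Section~\ref{obstructions} gives three-dimensional hypersurfaces failing $\KN$ in every positive and mixed characteristic, as well as examples that are $F$-pure and factorial.

Both theorems rest on one construction. Call a regular sequence $a,b$ in the maximal ideal of $R$ an \emph{admissible pair} if $p\in\sqrt{(a,b)}$ and $R$ is regular at each minimal prime of $(a,b)$. Write $J(S/R)=\{\phi(1):\phi\in\Hom_R(S,R)\}$ for the evaluation ideal, and use a bar for the integral closure of an ideal.

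\begin{mainc}
Let $R$ be a complete normal local domain of dimension at least three and residue characteristic $p>0$, satisfying $(S_3)$. Let $a,b$ be an admissible pair, let $I\supseteq(a,b)$ be an ideal, and let $z\in R$. Suppose that
\[
 z\in IB_0+\overline{(a,b)^2B_0},\qquad
 B_0=R[u_1,\ldots,u_n]/(f_1(u_1),\ldots,f_n(u_n)),
\]
for monic polynomials $f_i$ of positive degree. Then there is a module-finite normal domain $S\supseteq R$ with $\pd_RS\le1$ and $zJ(S/R)\subseteq I$.
\end{mainc}

When $z\notin I$, this extension does not split. The idea is to move the obstruction into codimension two by a free extension $R\subseteq B$. Along $V(a,b)$ the ring $R$ is generically regular, while $B$ is singular. A cover of $B$ can therefore kill a local cohomology class there and still be free over $R$. Section~\ref{prescribe} extends the module underlying such a cover to a module of projective dimension one. It uses Thomason's theorem on dense subcategories \cite{Tho}, in the spirit of the $K$-theoretic construction of modules by Roberts and Srinivas \cite{RS}. Sections~\ref{cutting} and \ref{deforming} then produce a normal ring. Shrinking an order and smoothing it afterwards is also the method of Deopurkar and Patel for covers of curves \cite{DP}.

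\subsection*{Notation}
The extension $R\subseteq S$ splits exactly when $J(S/R)=R$, and $J(S/R)$ commutes with localization. A \emph{splinter} is a ring all of whose module-finite extensions split. A local ring is \emph{perfectoid pure} if it has a pure map to a perfectoid ring \cite{PP}. For an $F$-finite $F$-pure local ring $(R,\m)$, the \emph{splitting prime} is the prime ideal
\[
 \s=\{c\in R:\psi(c)\in\m\text{ for all }e\ge1
       \text{ and all }\psi\in\Hom_R(F^e_*R,R)\}
\]
of \cite{AE}. Composing such maps shows that each $\psi$ sends $\s$ into $\s$.

In Sections~\ref{cutting} and \ref{prescribe}, $(R,\m,k)$ is a complete normal local domain of dimension $d\ge3$ satisfying $(S_3)$. A subscript given by a finite set of primes denotes localization at the complement of their union. We write $\kappa(\p)$ for a residue field and $D^b(A)$ for the bounded derived category of finite $A$-modules.

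Admissible pairs are plentiful. Let $I\subseteq\m$ have height at least three, and let $0\ne a\in I$ satisfy $p\in\sqrt{(a)}$. A normal excellent ring has only finitely many singular primes of height two. Any $b\in I$ avoiding these and the minimal primes of $(a)$ completes $a$ to an admissible pair.

\section{Cutting down a normal family}\label{cutting}
We use the local Bertini theorem of Flenner and Trivedi \cite{Fle,Tri}, as recorded in \cite[Theorem~1.1]{OS}. Given finitely many nonmaximal primes of a Noetherian local ring, there is a nonunit that avoids them and lies outside $\q^{(2)}$ for every nonmaximal prime $\q$.

\begin{lemma}\label{cut}
Let $M\ne0$ be a finite $R$-module with $\pd_RM\le1$, free at all primes of height at most two. Let $\Lambda$ be a local $R[[t_1,\ldots,t_n]]$-algebra with underlying module $M[[t]]$ and with $\dim\Sing\Lambda\le d+n-2$. There are nonunits $x_1,\ldots,x_n\in\Lambda$ with the following properties.
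\begin{enumerate}[label=\textup{(\roman*)}]
\item They form a system of parameters of $\Lambda/\m\Lambda$. They are linearly independent in $\q\Lambda_\q/\q^2\Lambda_\q$ at each nonmaximal prime $\q$ containing them.
\item $S=\Lambda/(x)$ is a module-finite normal domain containing $R$, with $\pd_RS\le1$. If $M$ is free, so is $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The associated primes of $M$ have height at most one, so $M$ is torsion-free and $\dim\Lambda=d+n$. Choose $x_{j+1}$ by the Bertini theorem in $\Lambda_j=\Lambda/(x_1,\ldots,x_j)$. Require it to avoid the components of dimension $n-j$ of the closed fiber and the components of dimension $d+n-j-2$ of $\Sing\Lambda_j$. Every nonmaximal singular point of $\Lambda_{j+1}$ is then singular on $\Lambda_j$. This gives (i) and $\dim\Sing S\le d-2$. By completeness $S$ is finite over $R$. Its dimension is at least $d$, so it contains $R$.

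Let $K$ be the Koszul complex of $x$ on $\Lambda$. Its homology is finite over $R$. Each module $\Tor_i^R(k,\Lambda)=\Tor_i^R(k,M)[[t]]$ is free over $k[[t]]$. If nonzero, it is maximal Cohen--Macaulay over $\Lambda/\m\Lambda$, so $x$ is regular on it. Hence $k\otimes_R^{\mathbf L}K$ has homology only in degrees zero and one. Thus $K$ is quasi-isomorphic to a complex $F_1\to F_0$ of finite free $R$-modules, with $F_1=0$ when $M$ is free.

Let $\p$ have height at most two. Then $\Lambda_\p$ is flat over $R_\p$, and $\Lambda\otimes_R\kappa(\p)$ is finite free over the regular ring $R[[t]]\otimes_R\kappa(\p)$. Let $\q\supseteq(x)$ be a prime over $\p$. Since $\dim\Lambda/\q=\dim R/\p$, its contraction to the complete domain $(R/\p)[[t]]$ has height $n$. The local ring of the fiber at $\q$ is therefore Cohen--Macaulay of dimension $n$, with system of parameters $x$. It follows that $\kappa(\p)\otimes_R^{\mathbf L}K$ has homology only in degree zero. So $F_1\to F_0$ is split injective at $\p$.

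Consequently $\pd_RS\le1$, and $S$ is free at the primes of height at most two. At the other primes it has depth at least two, by $(S_3)$. Hence $S$ is torsion-free and satisfies $(S_2)$. By going down, its primes of height at most one have coheight at least $d-1$, so they are regular. Thus the local ring $S$ is a normal domain.
\end{proof}

\section{Deforming an order on a fixed module}\label{deforming}
A finite $A$-algebra $S$ is \emph{curvilinear} at $\p\in\Spec A$ if $\Omega_{S/A}$ is cyclic at every prime over $\p$. This is an open condition. It says that the geometric fiber is a product of rings $\bar\kappa[Y]/(Y^j)$. If $\kappa(\p)$ is infinite, it is equivalent to generation of the fiber by one element. We call $S$ \emph{mild} at $\p$ if $S_\p$ is regular or $S$ is curvilinear at $\p$.

\subsection{A family of orders from binary forms}
For $\Phi=c_0X^q+\cdots+c_q$ over a domain, with $c_0\ne0$, let $\theta$ be the class of $X$ modulo $\Phi$ over the fraction field. Put
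\[
 \zeta_j(\Phi)=c_0\theta^j+c_1\theta^{j-1}+\cdots+c_{j-1}\theta
 \qquad(1\le j\le q-1).
\]
The span of $1$ and the $\zeta_j(\Phi)$ is a ring $R_\Phi$, whose structure constants are integer polynomials in the $c_i$ \cite{Nak,Wood}. It is generated by $\theta$ where $c_0$ is invertible. It is generated by $\theta^{-1}$ where $c_q$ is invertible, because $\zeta_j=-(c_j+c_{j+1}\theta^{-1}+\cdots+c_q\theta^{j-q})$.

Fix $q\ge3$. Let $U$ be the polynomial ring over $\mathbf Z$ on the entries of a square matrix $H$ of size $q-1$ and on the coefficients of polynomials $\Psi(X)$ and $Q(X)$ of degrees $q$ and $2$. Let $C_1,\ldots,C_{q-1}$ be the cofactors along the first row of $H$. Set
\[
 \delta=\det H,\qquad \lambda=\sum_jC_jX^{q-1-j},\qquad
 \Phi=\delta\Psi+\lambda Q,\qquad \xi_i=\sum_jH_{ij}\zeta_j(\Phi).
\]

\begin{lemma}\label{binary}
The free $U$-module $\mathcal O$ on $1,\xi_1,\ldots,\xi_{q-1}$ is a subring of $R_\Phi$. The locus where it is not curvilinear has codimension at least two in every fiber of $\Spec U\to\Spec\mathbf Z$.
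\end{lemma}
\begin{proof}
After inverting $\delta$ we have $\mathcal O=R_\Phi$, and the coefficients of $\Phi$ are independent coordinates. On this open set $\mathcal O$ is curvilinear outside $V(c_0,c_q)$. Since $U=U[1/\delta]\cap U_{(\delta)}$, both assertions can now be checked at the generic point of $\delta=0$.

Let $O$ be the localization at $(\delta)$ of $U$, or of $U/\ell U$ for a prime number $\ell$. The $C_j$ are, up to sign, the maximal minors of a generic $(q-2)\times(q-1)$ matrix. They and the coefficients of $Q$ are algebraically independent modulo $\delta$. Hence $\Phi\equiv\lambda Q$ is separable of degree $q$ modulo $\delta$, and $R_\Phi\otimes O=O[\theta]$ is \'etale.

Put $\tau(v)=\sum_{\Phi(\alpha)=0}v(\alpha)/\Phi'(\alpha)$. Euler's dual basis formula gives, for $0\le i\le q-2$, that $\tau(\theta^i)=0$ and that $\tau(\theta^i\zeta_j)$ is $1$ if $i+j=q-1$ and $0$ otherwise. Therefore $\tau(\lambda)=0$, $\tau(\lambda\xi_1)=\delta$, and $\tau(\lambda\xi_i)=0$ for $i>1$. If $\alpha_1,\alpha_2$ are the roots of $Q$ modulo $\delta$, then
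\[
 \tau(\lambda v)\equiv\frac{v(\alpha_1)-v(\alpha_2)}{Q'(\alpha_1)}
 \pmod\delta .
\]
The kernel of this functional has colength one in $O[\theta]$. It contains $\mathcal O\otimes O$, which also has colength one. Thus $\mathcal O\otimes O$ is the subring defined by $v(\alpha_1)\equiv v(\alpha_2)$. After an \'etale extension $O'$ of $O$ it becomes $(O')^{q-2}\times O'[Y]/(Y^2-\delta Y)$, which is curvilinear.
\end{proof}

\subsection{Two deformations}
Let $A$ be a complete normal local domain of dimension at least two, and let $S$ be a finite torsion-free $A$-algebra. A \emph{deformation} of $S$ is an $A[[t_1,\ldots,t_n]]$-algebra structure on the module $S[[t]]$ that has the same identity and reduces to $S$ modulo $(t)$. A deformation of a deformation is again one. We need two observations.

\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Every prime $\mathfrak P$ of $A[[t]]$ of height at most one lies in $(\p,t)$ for some prime $\p$ of $A$ of height at most one. Indeed $A[[t]]/(\mathfrak P,t)$ has dimension at least $\dim A-1$. If $S$ is regular or curvilinear at $\p$, any deformation has the same property at $(\p,t)$, and hence at $\mathfrak P$.
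\item Let $\Pi$ be a finite set of height-one primes and put $V=A_\Pi$. Suppose that $S_\Pi[t]$ has a $V[t]$-algebra structure with the same identity that reduces to $S_\Pi$. Write its multiplication as a polynomial $\sum_\alpha\mu_\alpha t^\alpha$. Choose $h\in A$ invertible in $V$ such that every $h\mu_\alpha$ maps $S\otimes S$ into $S$. Then $\sum_\alpha h^{|\alpha|}\mu_\alpha t^\alpha$ is a deformation of $S$. For $\p\in\Pi$, its localization at $(\p,t)$ is the base change of the given algebra along $V[t]_{(\p,t)}\to A[[t]]_{(\p,t)}$, $t\mapsto ht$. This map is flat and is an isomorphism on completions.
\end{enumerate}

\begin{proposition}\label{smooth}
Let $K$ be the fraction field of $A$. Let $M$ be a finite $A$-submodule spanning an \'etale $K$-algebra of degree $q\ge3$, with $1\in M$ and $M/A$ torsion-free. Let $\gamma$ be a nonzero nonunit of $A$ such that $\gamma MM\subseteq M$. Suppose that the ring $M[1/\gamma]$ is mild at every height-one prime of $A[1/\gamma]$. For large $N$, the module $S_0=A+\gamma^NM$ is a local ring. It has a deformation that is regular at all primes of $A[[t]]$ of height at most one.
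\end{proposition}
\begin{proof}
For $N\ge2$ we have $(\gamma^NM)^2\subseteq\gamma\cdot\gamma^NM$. So $S_0$ is a ring, and the ideal $\gamma^NM$ lies in its Jacobson radical. The quotient by this ideal is a quotient of $A$, so $S_0$ is local.

\emph{A mild deformation.}
Let $\Pi$ be the set of minimal primes of $\gamma$. The ring $V=A_\Pi$ is a semilocal principal ideal domain. Choose a basis $1,m_1,\ldots,m_{q-1}$ of $M_\Pi$. Write $M\otimes K=K[X]/(\Phi_0)$ with $\Phi_0\in V[X]$ monic. For some $0\ne c\in V$ there are equations
\[
 cm_i=r_i+\sum_jH^0_{ij}\zeta_j(\Phi_0),\qquad r_i,H^0_{ij}\in V,
\]
and $\delta_0=\det H^0\ne0$. For large $N$ we can write $\gamma^N=c\delta_0\beta$ with $\beta\in V$. Specialize Lemma~\ref{binary} at
\[
 H=H^0,\qquad \Psi=\beta\Phi_0,\qquad Q=0 .
\]
Then $\Phi=\delta_0\beta\Phi_0$ and $\xi_i=\gamma^Nm_i-\delta_0\beta r_i$. So this specialization of $\mathcal O$ is $(S_0)_\Pi$.

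Add an independent variable to the value of each coordinate of $U$. This identifies $V\otimes U$ with a polynomial ring $V[t]$. It gives an algebra structure on $(S_0)_\Pi[t]$ that is curvilinear at all primes of height at most one. Apply (D2) to obtain a deformation $S_1$ over $A_1=A[[t]]$.

Let $\mathfrak P\subseteq(\p,t)$ be as in (D1). If $\p\notin\Pi$, then $S_0$ is mild at $\p$, so $S_1$ is mild at $\mathfrak P$. If $\p\in\Pi$, flatness shows that $\mathfrak P$ contracts to a prime of $V[t]$ of height at most one. Then $S_1$ is curvilinear at $\mathfrak P$. Thus $S_1$ is mild in codimension one.

\emph{A regular deformation.}
The discriminant of $S_1$ is nonzero modulo $(t)$, so $S_1$ is generically \'etale. The set $\Pi_1$ of height-one primes of $A_1$ at which $S_1$ is not regular is therefore finite. If it is empty, we are done. Otherwise put $V_1=(A_1)_{\Pi_1}$. Its residue fields are infinite, and $S_1$ is curvilinear at its maximal ideals. The Chinese remainder theorem and Nakayama's lemma give $(S_1)_{\Pi_1}=V_1[Y]/(f)$ with $f$ monic.

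The algebra $V_1[s][Y]/(f-s)\simeq V_1[Y]$ is regular and is free over $V_1[s]$ on $1,Y,\ldots,Y^{q-1}$. By (D2) it gives a deformation of $S_1$ that is regular at $(\mathfrak P,s)$ for every $\mathfrak P\in\Pi_1$. By (D1) this deformation is regular in codimension one.
\end{proof}

\section{Prescribing an extension in codimension two}\label{prescribe}
Assume the hypotheses of Theorem C, with $n\ge1$. Let $\Sigma$ be the set of minimal primes of $(a,b)$. By $(S_3)$ these are all the associated primes of $R/(a,b)$, so
\begin{equation}\label{unmixed}
 (a,b)R_\Sigma\cap R=(a,b).
\end{equation}
Choose $c_j\in I$ and $v_j\in R[u]$ such that
\begin{equation}\label{defw}
 w=z-\sum_jc_jv_j
\end{equation}
is integral over $(a,b)^2$ in $B_0$. Thus for some $\nu\ge1$ there is a relation
\begin{equation}\label{intw}
 w^\nu+\alpha_1w^{\nu-1}+\cdots+\alpha_\nu\in(f_1,\ldots,f_n),
 \qquad \alpha_i\in(a,b)^{2i}R[u].
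\end{equation}

\subsection{A normal free extension}
We square the equations of $B_0$ before perturbing them. This produces the module $L$ below, which has finite projective dimension over $R$ but detects the singularities of the new ring along $V(a,b)$. The Koszul argument for (iii) is familiar from the study of proxy small modules \cite{DGI,BGP}.

\begin{lemma}\label{middle}
There are a normal local domain $B$, finite free over $R$, an $R$-algebra map $R[u]\to B$, and a finite $B$-module $L$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Hom_R(B,R)\simeq B$, and $w$ is integral over $(a,b)^2B$.
\item $(a,b)L=0$ and $\pd_RL<\infty$.
\item The thick subcategory of $D^b(B_\Sigma)$ generated by $L_\Sigma$ contains the residue field at every maximal ideal of $B_\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the completion of $R[u]$ at a maximal ideal containing $\m$ and the $f_i$. Adjoin $2n$ power series variables $y_i,y_i'$, and put
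\[
 \Lambda=D[[y,y']]/(F_1,\ldots,F_n),\qquad
 F_i=f_i^2-a^{4\nu}y_i-b^{4\nu}y_i' .
\]
The $f_i^2$ form a system of parameters of the regular ring $D/\m D$. Hence $\Lambda$ is finite free over $R[[y,y']]$.

The map $R\to D[[y,y']]$ is regular, since $R$ is excellent. Where $a$ or $b$ is invertible, the derivatives in $y$ or in $y'$ show that the $F_i$ are independent in the cotangent space. So $\Sing\Lambda$ lies over $V(a,b)\cup\Sing R$, which has codimension at least two. Lemma~\ref{cut} gives $x_1,\ldots,x_{2n}$ such that $B=\Lambda/(x)$ is a normal domain, finite free over $R$. Its closed fiber is a complete intersection, so $\Hom_R(B,R)\simeq B$. In $B$ each $f_i$ is integral over $(a,b)^{2\nu}$. Relation \eqref{intw} and the valuative criterion now give (i).

Lift the $x_j$ and put $C=D[[y,y']]/(x)$. Both $(x,F)$ and $(x,f)$ are systems of parameters of the closed fiber of the flat $R$-algebra $D[[y,y']]$. Therefore $F$ is a regular sequence on $C$, and $C/(f)$ is finite free over $R$. The ring $L=C/(a,b,f)$ is a quotient of $B=C/(F)$ and has projective dimension two over $R$. This proves (ii).

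Let $\q$ be a prime of $B$ over $\Sigma$, viewed also as a prime of $C$. It contains $a$, $b$ and the $f_i$, and it is not maximal because $d\ge3$. The ring $D[[y,y']]$ is regular at $\q$, since $R_\Sigma$ is regular. By Lemma~\ref{cut}(i), $C_\q$ is regular. Its dimension is $n+2$, and $g=(a,b,f_1,\ldots,f_n)$ is a system of parameters. We can write $F_i=\sum_jc_{ij}g_j$ with all $c_{ij}\in\q$.

Let $\mathcal E$ be the Koszul DG algebra on $F$ over $C_\q$. It is quasi-isomorphic to $B_\q$. Let $K(g)$ be the Koszul complex on $g$, with exterior generators $e_j$. Make the $i$th generator of $\mathcal E$ act on it by multiplication by $\sum_jc_{ij}e_j$. Then $K(g)$ is a DG $\mathcal E$-module quasi-isomorphic to $L_\q$. If $K$ is the Koszul complex on a regular system of parameters of $C_\q$, there are quasi-isomorphisms of DG $\mathcal E$-modules
\[
 K\otimes L_\q\longleftarrow K\otimes K(g)\longrightarrow
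 \kappa(\q)\otimes K(g).
\]
On the right, the differential, the ideal $\q$ and the generators of $\mathcal E$ all act as zero. Since restriction $D(B_\q)\to D(\mathcal E)$ is an equivalence, $K\otimes L_\q$ is a nonzero sum of shifts of $\kappa(\q)$ in $D(B_\q)$. Finally $L_\q$ is a direct summand of $L_\Sigma$. This proves (iii).
\end{proof}

Fix $B$ and $L$. The ring $B_\Sigma$ is a semilocal Gorenstein normal domain, and all its maximal ideals have height two.

\subsection{Extending a module}
Thomason's theorem \cite[Theorem~2.1]{Tho} concerns a strictly full triangulated subcategory $\mathcal D$ of an essentially small triangulated category, such that every object is a direct summand of an object of $\mathcal D$. It says that an object belongs to $\mathcal D$ exactly when its class lies in the image of $K_0(\mathcal D)$.

\begin{proposition}\label{extend}
Let $N$ be a maximal Cohen--Macaulay $B_\Sigma$-module whose class in $G_0(B_\Sigma)$ is a multiple of $[B_\Sigma]$. There is a finite $B$-module $P$ that is free over $R$, is locally free over $B$ outside $V(a,b)$, and satisfies $P_\Sigma\simeq N\oplus B_\Sigma^s$ for some $s$.
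\end{proposition}
\begin{proof}
Let $\mathcal T\subseteq D^b(B)$ consist of the complexes that are perfect over $R$ and are perfect over $B$ outside $V(a,b)$. It contains $B$ and $L$. Let $\mathcal D\subseteq D^b(B_\Sigma)$ be its essential image. Morphisms in these derived categories commute with localization, so $\mathcal D$ is triangulated.

Its thick closure contains the perfect complexes. By Lemma~\ref{middle}(iii) it also contains the modules of finite length. Let $N'$ be maximal Cohen--Macaulay over $B_\Sigma$. It is free at the nonmaximal primes, so for some $j$ multiplication by $a^j$ and by $b^j$ factors through a free module. In the Verdier quotient by the perfect complexes, $N'$ is then a direct summand of $N'/(a^j,b^j)N'$. Hence $N'$ lies in the thick closure. Taking high syzygies shows that this closure is all of $D^b(B_\Sigma)$. Thomason's theorem gives $E\in\mathcal T$ with $E_\Sigma\simeq N$.

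Choose a resolution $G_\bullet$ of $E$ by finite free $B$-modules, and let $P_0=\operatorname{coker}(G_{j+1}\to G_j)$ for large $j$. This module is free over $R$. Outside $V(a,b)$ it has finite projective dimension over $B$ and the same depth as $B$, so it is locally free there. Both properties pass to syzygies over $B$. They also pass to the dual $(-)^*=\Hom_B(-,B)\simeq\Hom_R(-,R)$. They therefore hold for $P=(\Omega^j_B(P_0^*))^*$.

Up to free summands, $(P_0)_\Sigma$ is the $j$th syzygy of $N$. Since $B_\Sigma$ is Gorenstein, dualizing a resolution of $N$ shows that $N^*$ is, up to free summands, the $j$th syzygy of $(P_0^*)_\Sigma$. Thus $P_\Sigma$ and $N$ are stably isomorphic. Add a free summand to $P$ if necessary.
\end{proof}

\subsection{The cover along $V(a,b)$}
We use the Brian\c con--Skoda theorem for finite extensions. If $p\in\sqrt{(a,b)}$ in a domain, every element of $\overline{(a,b)^2}$ belongs to the expansion of $(a,b)$ to some module-finite extension domain. This is \cite[Theorem~2.13]{Hei} in mixed characteristic and \cite[Theorem~7.1]{HH} in characteristic $p$. For an excellent domain of characteristic $p$, the extension may be taken generically separable \cite{Singh}.

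\begin{lemma}\label{cover}
There is a finite, generically \'etale $B_\Sigma$-algebra $N$ of rank at least three with the following properties. It is maximal Cohen--Macaulay, its class in $G_0(B_\Sigma)$ is a multiple of $[B_\Sigma]$, it is mild at all height-one primes, and $w\in(a,b)N$.
\end{lemma}
\begin{proof}
Apply the theorem just quoted to $B$, then normalize and localize. We obtain a finite, generically separable normal domain $T\supseteq B_\Sigma$ with $w\in(a,b)T$. Let $r$ be its rank. Both $T$ and $T^*=\Hom_{B_\Sigma}(T,B_\Sigma)$ are maximal Cohen--Macaulay.

Choose $B_\Sigma^r\subseteq T$ with torsion cokernel $W$. Dualizing gives
\[
 [T]+[T^*]-2r[B_\Sigma]=[W]-[\Ext^1_{B_\Sigma}(W,B_\Sigma)] .
\]
The two modules on the right have the same length at each height-one prime. Their difference is therefore a combination of the classes $[\kappa(\q)]$ with $\q$ maximal. Each such class is torsion. Indeed $B_\Sigma$ is semilocal and Cohen--Macaulay, so it has a regular sequence of length two generating a $\q$-primary ideal, and the quotient has class zero. Choose $m\ge2$ killing the displayed class.

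Let $\Delta$ be the finite set of height-one primes at which $T$ is not \'etale. The module $T^*_\Delta$ is free of rank one over the semilocal principal ideal domain $T_\Delta$. So $T^*$ is isomorphic to an ideal $\mathfrak n\subseteq T$ with $\mathfrak n_\Delta=T_\Delta$. Put
\[
 T'=\{(t,t')\in T\times T:t-t'\in\mathfrak n\},\qquad N=(T')^m .
\]
As a module $T'\simeq T\oplus T^*$, which gives the assertions on depth, rank and class. For $\p\in\Delta$, the ring $T'_\p=T_\p\times T_\p$ is regular. For any other $\p$ of height one, $T_\p$ is \'etale and $T'_\p\simeq T_\p[Y]/(Y^2-cY)$, where $c$ generates $\mathfrak n_\p$. This algebra is curvilinear. The diagonal map $T\to N$ gives $w\in(a,b)N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $N$ from Lemma~\ref{cover} and $P$ from Proposition~\ref{extend}, so that $P_\Sigma=N\oplus B_\Sigma^s$. Let $X$ be the set of primes of $B$ of height at most two outside $V(a,b)$. We use the basic element theorem \cite[Theorem~A]{EE} in the following form. If a finite $B$-module $P'$ is free of rank at least three at all primes in $X$, then each coset of $(a,b)P'$ contains an element that is part of a basis at all primes in $X$.

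\emph{The module.}
Start with elements of $P$ that are unit multiples, over $B_\Sigma$, of the basis vectors of $B_\Sigma^s$ and of $1\in N$. Modify them in turn by elements of $(a,b)P$, applying the basic element theorem to the successive quotients. We obtain $g_1,\ldots,g_s,\varepsilon\in P$ that form part of a basis at every prime in $X$. Set
\[
 M=P/(g_1,\ldots,g_s),\qquad E=M/B\varepsilon .
\]
There is an exact sequence $0\to B^{s+1}\to P\to E\to0$. Thus $\pd_RE\le1$, and $E$ is free over $R$ at each prime of height at most two outside $\Sigma$. In particular $E$ and $M$ are torsion-free.

The ideal $(a,b)$ lies in the Jacobson radical of $B_\Sigma$. Hence $N\to M_\Sigma$ is an isomorphism, and $\varepsilon$ corresponds to a unit of $N$. After dividing by this unit, we identify $M_\Sigma$ with $N$ and $\varepsilon$ with $1$.

\emph{The algebra.}
Choose a nonunit $\gamma\in B$, invertible in $B_\Sigma$, with $\gamma MM\subseteq M$. The ring $M[1/\gamma]$ is \'etale at all but finitely many height-one primes, and it is mild at those that survive in $B_\Sigma$. After multiplying $\gamma$ by a further unit of $B_\Sigma$, it is mild at all of them. Apply Proposition~\ref{smooth} with $A=B$. We obtain a local ring $S_0=B+\gamma^jM$, for some large $j$, and a deformation $\Lambda$ of it that is regular in codimension one.

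We have $S_0/B\simeq E$ and $(S_0)_\Sigma=N$. Thus $\pd_RS_0\le1$, and $S_0$ is free at the primes of height at most two outside $\Sigma$. It is also free at $\Sigma$, because $N$ is maximal Cohen--Macaulay over the regular ring $R_\Sigma$. Lemma~\ref{cut} now gives a quotient $S$ of $\Lambda$ that is a module-finite normal domain with $\pd_RS\le1$.

\emph{The evaluation ideal.}
The composite $S_0\to S_0[[t]]=\Lambda\to S$ is $R$-linear and sends $1$ to $1$. Hence $J(S/R)\subseteq J(S_0/R)$. Let $\phi\in\Hom_R(S_0,R)$. Since $w\in(a,b)(S_0)_\Sigma$, equation \eqref{unmixed} gives $\phi(w)\in(a,b)$. By \eqref{defw},
\[
 z\phi(1)=\phi(w)+\sum_jc_j\phi(v_j)\in I . \qedhere
\]
\end{proof}

\section{Frobenius and perfectoid obstructions}\label{obstructions}
Until the proof of Theorem A, the ring $R$ is as in Theorem C.

\subsection{Purity}
A map from a reduced excellent local ring is pure if every $\m$-primary ideal is contracted from the target \cite{Hoc}. Theorem C supplies these contractions.

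\begin{proof}[Proof of Theorem B\textup{(i)}]
Let $I=(c_1,\ldots,c_n)$ be $\m$-primary. Suppose first that $R$ has characteristic $p$ and that $z^p=\sum_ir_ic_i^p$. In $B_0=R[u]/(u_i^p-r_i)$ the element $z-\sum_ic_iu_i$ is nilpotent, hence integral over every ideal. Apply Theorem C to an admissible pair in $I$. The resulting extension splits by hypothesis, so $z\in I$. Thus Frobenius is pure.

In mixed characteristic, let $R_\infty$ be the union of the finite free algebras
\[
 R[u_r:r\in Z]/(u_r^{p^j}-r),\qquad Z\subseteq R\text{ finite},\quad j\ge0,
\]
with transition maps $u_r\mapsto u_r^p$. Its $p$-adic completion $\widehat R_\infty$ is a quotient of the perfectoid ring obtained by completing $\mathbf Z[X_r^{1/p^\infty}:r\in R]/(X_p-p)$. By \cite[Corollary~7.3 and Theorem~7.4]{BS}, there is a universal map from $\widehat R_\infty$ to a perfectoid ring $\mathcal A$, and it is surjective.

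Every element $w$ of its kernel is integral over $p^j\widehat R_\infty$ for all $j$. To see this, consider a map from $\widehat R_\infty$ to a valuation ring $V$ with algebraically closed fraction field. If $p$ is not a unit in $V$, the $p$-adic completion of $V$ is perfectoid, so $w$ maps to zero there. In all cases $w\in p^jV$, and the valuative criterion applies.

Let $z\in I\mathcal A\cap R$. Choose an admissible pair $a,b\in I$ with $a$ a power of $p$. Write $z=\sum_ic_iv_i+w$ in $\widehat R_\infty$, with $w$ in the kernel. Replace each $v_i$ by an element of $R_\infty$ congruent to it modulo $a^2$. The new $w$ lies in $R_\infty$ and still satisfies an equation
\[
 w^\nu+a^2s_1w^{\nu-1}+\cdots+a^{2\nu}s_\nu=0,\qquad s_i\in\widehat R_\infty .
\]
Approximate the $s_i$ modulo $a^{2\nu}$ by elements of $R_\infty$. The error lies in $a^{2\nu}\widehat R_\infty\cap R_\infty=a^{2\nu}R_\infty$, and it can be absorbed into the last coefficient. So $w$ is integral over $a^2$ in one of the finite free algebras above. Theorem C and the splitting hypothesis give $z\in I$. Hence $R\to\mathcal A$ is pure.
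\end{proof}

\subsection{Classes satisfying a Frobenius equation}
The next calculation is the one behind the equational lemma of Hochster--Huneke and Huneke--Lyubeznik \cite{HL}. We stop after adjoining roots of monic polynomials, while the extension is still free.

\begin{proposition}\label{frob}
Suppose that $R$ has characteristic $p$. Let $\p$ be a prime with $c=\operatorname{depth}R_\p\ge3$. If $H^c_\p(R_\p)$ has a nonzero Frobenius-stable submodule of finite length, there is a module-finite normal domain $S\supseteq R$ with $\pd_RS\le1$ and $J(S/R)\subseteq\p$.
\end{proposition}
\begin{proof}
Let $\eta\ne0$ belong to the submodule. The chain of modules generated by $\eta,F\eta,F^2\eta,\ldots$ stabilizes. So $F^e\eta=\sum_{j<e}\lambda_jF^j\eta$ for some $e\ge1$ and $\lambda_j\in R_\p$. Put $q=p^e$.

Choose an admissible pair $x_1,x_2\in\p$. Extend it by elements of $\p$ to a maximal $R_\p$-regular sequence $x_1,\ldots,x_c$. Then $H^c_\p(R_\p)$ embeds in $H^c_{(x)}(R_\p)$, compatibly with Frobenius. After replacing the $x_i$ by powers, write $\eta=[z/X]$ with $X=x_1\cdots x_c$ and $z\notin(x)R_\p$. The equation for $\eta$ says that
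\[
 G(z)=\sum_ir_ix_i^q,\qquad
 G(Z)=Z^q-\sum_{j<e}\lambda_jX^{q-p^j}Z^{p^j},
\]
for some $r_i\in R_\p$. For $s\notin\p$ we may replace $z,\lambda_j,r_i$ by $sz,s^{q-p^j}\lambda_j,s^qr_i$. We may thus assume that they all belong to $R$. Define
\[
 f_i(u_i)=u_i^q-\sum_{j<e}\lambda_j(X/x_i)^{q-p^j}u_i^{p^j}-r_i .
\]
Then $G(x_iu_i)=x_i^q(f_i+r_i)$. Since $G$ is additive, $w=z-\sum_ix_iu_i$ satisfies $G(w)=0$ in $B_0=R[u]/(f)$. This is an equation of integral dependence over $(X)\subseteq(x_1,x_2)^2$. Theorem C gives $S$ with $J(S/R)\subseteq((x):z)\subseteq\p$.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(ii)}]
Suppose that $\p$ is minimal in the non-Cohen--Macaulay locus. By $(S_3)$, the depth $c$ of $R_\p$ is at least three. The module $H^c_\p(R_\p)$ is nonzero and has finite length, contrary to Proposition~\ref{frob}. So $R$ is Cohen--Macaulay.

Let $T$ be a module-finite extension domain, and consider the cokernel of $\Hom_R(T,\omega_R)\to\omega_R$. It vanishes at the regular primes, by the direct summand theorem. If it is nonzero, a minimal prime $\p$ of its support has height $c\ge3$, by $(R_2)$. By local duality the kernel of $H^c_\p(R_\p)\to H^c_\p(T_\p)$ is nonzero and has finite length. It is Frobenius-stable, which again contradicts Proposition~\ref{frob}.

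Hence $H^d_\m(R)\to H^d_\m(T)$ is injective for every $T$. All parameter ideals are therefore contracted from $T$. They are tightly closed by Smith's theorem that their tight closure equals their plus closure \cite{Smith}. If $R$ is Gorenstein, surjectivity of $\Hom_R(T,R)\to R$ says that $T$ splits. Any module-finite extension has such a $T$ as a quotient, so $R$ is a splinter.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (iii), and let $S$ split at all primes of height at most two. If $\dim R\le2$, there is nothing to prove. Otherwise $J(S/R)\not\subseteq\s$. Choose $\phi\in\Hom_R(S,R)$ with $\phi(1)\notin\s$, and $\psi:F^e_*R\to R$ with $\psi(\phi(1))=1$. As in \cite[Lemma~5.1]{V26}, the map $v\mapsto\psi(\phi(v^{p^e}))$ is $R$-linear on $S$. It sends $1$ to $1$, which proves (ii).

A normal extension of finite projective dimension is free at the primes of height at most two, by Auslander--Buchsbaum. It splits at those primes, so (ii) implies (i).

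Suppose that (iii) fails, so $\dim R\ge3$. If $R$ is not $F$-pure, Theorem B(i) gives a nonsplit normal extension of projective dimension at most one. Otherwise $\s$ has height $c\ge3$. Let $\eta$ generate the socle of $H^c_\s(R_\s)$, which is the injective hull of $\kappa(\s)$. For $s\in\s$, every map $F_*R_\s\to R_\s$ sends $s$ into $\s R_\s$. By Matlis duality this means $sF(\eta)=0$. The socle is thus Frobenius-stable, and Proposition~\ref{frob} gives a nonsplit normal extension. Free extensions split, so in both cases the projective dimension is exactly one.
\end{proof}

\subsection{Examples}
In the first two examples $k$ is a perfect field of characteristic $p$.

\begin{example}[Fermat hypersurfaces]
Let $R=k[[x_0,\ldots,x_d]]/(x_0^e+\cdots+x_d^e)$, with $d\ge3$, $e\ge d+1$ and $p\nmid e$. This is an isolated singularity with nonnegative $a$-invariant, so it is not $F$-rational. By Theorem B it fails $\KN$. Taking $d=3$ gives a counterexample of the least possible dimension for each $p$. If $e=d+1$ and $p\equiv1\pmod e$, Fedder's criterion shows that $R$ is $F$-pure. For $d\ge4$ it is also factorial, by Grothendieck's theorem.
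\end{example}

\begin{example}[A singular curve of elliptic cones]
Let $R=k[[x,y,z,s]]/(x^3+y^3+z^3)$ with $p\ne3$. This normal hypersurface is never a splinter. It is $F$-pure exactly when $p\equiv1\pmod3$. In that case, split Frobenius on $k[[x,y,z]]/(x^3+y^3+z^3)$ and extract the exponents of $s$ congruent to $1$ modulo $p$. The resulting map $F_*R\to R$ sends $s$ to $1$, so $\s\ne\m$. By Theorem A, $R$ has $\KN$ when the elliptic curve is ordinary and fails it when the curve is supersingular.
\end{example}

\begin{example}[Mixed characteristic]
Let $R=\mathbf Z_p[[x,y,z]]/(p^e+x^e+y^e+z^e)$ with $e\ge5$ and $p\nmid e$. This is a three-dimensional normal isolated singularity. Blowing up $\m$ gives a smooth exceptional surface of discrepancy $3-e<-1$. A normal Gorenstein perfectoid pure ring is log canonical \cite[Theorem~C]{PP}, so $R$ is not perfectoid pure. By Theorem B it fails $\KN$. For $p=3$, these are among the bases over which \cite{V26} proves splitting for families of cubic extensions.
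\end{example}

In mixed characteristic we have placed $\KN$ between the splinter property and perfectoid purity, for the rings of Theorem B, but we do not have an exact criterion. The construction also gives no bound on the rank of $S$. It does not decide whether a normal cubic extension of finite projective dimension must split.

\end{document}
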